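# Discrete Laplacian in a half-space with an ergodic surface layer: periods, surface states, and completeness of the wave operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the discrete Laplacian on $\mathbb Z^d\times\mathbb N$ perturbed by an arbitrary bounded ergodic potential carried by finitely many boundary layers. For all but countably many coupling constants, and almost every constant shift of the potential in these layers, we determine the range of the wave operators. It is the largest range allowed by the conservation of energy and quasi-momentum. In particular, a potential without periods then has no surface states in the bulk band, whatever the dimension, the thickness of the surface and the correlations. The proof rests on a trace identity which transfers Fermi's golden rule from weak coupling to couplings of any size.

**Mathematics Subject Classification:** 81Q10, 47A40, 47B80

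**Keywords:** surface states, wave operators, asymptotic completeness, ergodic potentials, discrete Laplacian.

## 1 Introduction and main results

A potential concentrated near the boundary of a half-space can guide waves along that boundary. These surface states are the vectors orthogonal to the range of the wave operators, and their energies may lie inside the spectrum of the free Hamiltonian, the bulk band. For a periodic potential there is an elementary reason for this: a guided wave cannot radiate if no bulk wave has both its energy and its quasi-momentum. We show that this is the only reason, for every bounded ergodic potential, provided that two real parameters avoid a null set.

The question goes back to the work of Jakšić and Last on corrugated surfaces. They proved that the wave operators exist for any boundary potential (see also [CS]), and that the spectrum in the band is purely absolutely continuous for independent random potentials with densities [JL1]. Completeness in the band is a stronger property. They obtained it for random potentials growing at infinity [JL1], and in the half-plane for small or large disorder [JL2]. It is also known for the surface Maryland model [BBP]. Periodic surfaces are analysed in [DS, Fra, NRT], a dynamical description of surface states is given in [BM], and their density is related to time delay in [SB]. The completeness results just quoted use either independence or an exactly solvable structure. Neither is used here.

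We now describe the model. Fix integers $d,m\ge1$ and a number $a\in\{1,\sqrt2\}$. In $\mathcal H:=\ell^2(\mathbb Z^d)\otimes\ell^2(\mathbb N)$, with $\mathbb N=\{0,1,\dots\}$, set
$$H_0:=\Delta\otimes1+1\otimes\Delta_a .$$
Here $\Delta$ is the adjacency operator of $\mathbb Z^d$, and $\Delta_a$ is the Jacobi matrix with zero diagonal and off-diagonal entries $a,1,1,\dots$. The value $a=1$ gives the Dirichlet condition of [JL1], and $a=\sqrt2$ the Neumann condition of [NRT]. The spectrum of $H_0$ is purely absolutely continuous and is the closure of $I_0:=(-2d-2,2d+2)$.

For a bounded function $F$ on $\mathbb T^d:=(\mathbb R/2\pi\mathbb Z)^d$, the Fourier multiplier $F(D)$ multiplies $e^{ik\cdot x}$ by $F(k)$. Thus $\Delta=\mathcal E(D)$ with $\mathcal E(k):=2\sum_j\cos k_j$. We write $P_U:=1_U(D)$, and $|U|$ for the normalised Haar measure of $U\subset\mathbb T^d$.

Let $(T_x)_{x\in\mathbb Z^d}$ be an ergodic measure preserving action on a standard probability space $(\Omega,\mathbb P)$, and let $v_0,\dots,v_{m-1}$ be bounded real random variables. Put $V(x,n):=v_n(T_x\omega)$ for $n<m$, and $V(x,n):=0$ for $n\ge m$. With $\chi$ the indicator function of the layers $n<m$, the full Hamiltonian is
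$$H:=H_0+\lambda V+\mu\chi,\qquad\lambda,\mu\in\mathbb R .$$
The wave operators $W_\pm:=\text{s-}\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist, see Section 4.

The group of periods of $V$ and its annihilator are
$$\mathcal P:=\{x\in\mathbb Z^d\mid v_n\circ T_x=v_n\text{ a.s. for all }n\},\qquad\mathbb G:=\{\theta\in\mathbb T^d\mid e^{i\theta\cdot x}=1\text{ for all }x\in\mathcal P\}.$$
The operator $H$ commutes with the quasi-momentum $[D]$, the class of $D$ in $\mathbb T^d/\mathbb G$. The momenta of the bulk waves with energy $E$ form the set of open channels
$$O_E:=\{k\in\mathbb T^d\mid|E-\mathcal E(k)|<2\}.$$
Let $\Pi$ be the joint spectral projection of $([D],H)$ for the set $\{([k],E)\mid k\in O_E+\mathbb G\}$. The corresponding projection for $H_0$ is the identity, so the intertwining property gives
$$\operatorname{Ran}W_\pm\subset\operatorname{Ran}\Pi. \tag{1.1}$$
Our main result is that nothing else restricts the range.

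**Theorem 1.1.** *There exists a countable set $\Lambda\subset\mathbb R$ such that, for each $\lambda\in\mathbb R\setminus\Lambda$ and almost every $\mu\in\mathbb R$, one has almost surely*
$$\operatorname{Ran}W_+=\operatorname{Ran}W_-=\operatorname{Ran}\Pi .$$

This leads to the following dichotomy.

**Corollary 1.2.**

*(a) Suppose that $V$ has no nonzero period. Then, for $\lambda\notin\Lambda$ and almost every $\mu$, one has almost surely $\operatorname{Ran}W_\pm=\operatorname{Ran}1_{I_0}(H)$. In particular, the spectrum of $H$ in $I_0$ is purely absolutely continuous and carries no surface state.*

*(b) Suppose that $V$ has a nonzero period. Then, for each $\lambda$, there is a set of $\mu$ of positive measure for which $H$ almost surely has surface states with energy in $I_0$.*

For many potentials the exceptional couplings can be removed. Let $\varrho$ be the positive measure on $\mathbb T^d$ defined by
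$$\int e^{i\theta\cdot x}\,d\varrho(\theta)=\sum_n\mathbb E\big[v_n\,(v_n\circ T_x)\big].$$
We call $\mathfrak S:=\operatorname{supp}\varrho$ the diffraction spectrum of $V$.

**Theorem 1.3.** *If $m=1$ and $\mathfrak S=\mathbb T^d$, one can take $\Lambda=\{0\}$.*

**Example 1.4.** (a) Corollary 1.2(a) applies to every bounded quasi-periodic potential or stationary ergodic random field without periods, with no regularity or mixing assumption. It also applies to rough surfaces $V(x,n)=1_{\{n<h(x)\}}$, with $h$ a bounded ergodic height profile without periods.

(b) Theorem 1.3 applies to the quasicrystals $V(x,0)=1_X(\omega+\alpha x)$, where $\alpha:\mathbb Z^d\to(\mathbb R/\mathbb Z)^p$ is an injective homomorphism with dense range and $X$ is a box with irrational side lengths. For $d=1$, it applies to every aperiodic finitely valued potential, since a finitely valued stationary process with $\mathfrak S\ne\mathbb T$ is periodic [BSW].

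(c) Take the model of [NRT], that is, $d=m=1$, $a=\sqrt2$, and $V$ of minimal period $N\ge2$. For the parameters of Theorem 1.1, almost every Floquet fiber of $H$ has no eigenvalue embedded in its continuous spectrum. Moreover, $H$ has no surface state with energy $|E|<2+2\cos(\pi/N)$.

Our proof goes through an operator acting only on the layers $n<m$. Let $\gamma:\mathcal H\to\mathfrak h:=\ell^2(\mathbb Z^d;\mathbb C^m)$ be the restriction to these layers. Let $J$ be the upper left $m\times m$ block of $\Delta_a$, and $\mathbf e$ the last basis vector of $\mathbb C^m$. Let $b$ be the entry of $\Delta_a$ joining $m-1$ to $m$.

The Weyl function $w(s):=\langle\delta_0,(\Delta_1-s)^{-1}\delta_0\rangle$ is holomorphic in the upper half-plane $\mathbb C_+$ and continuous up to $\mathbb R$. It is bounded by $1$, tends to $0$ at infinity, and satisfies $w+w^{-1}=-s$. On $\mathbb R$ one has $\operatorname{Im}w(s)=\frac12\sqrt{(4-s^2)_+}$. For $z\in\overline{\mathbb C_+}$ set
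$$A_z(k):=J+\mathcal E(k)-z-b^2w\big(z-\mathcal E(k)\big)\,\mathbf e\mathbf e^*,\qquad B_z:=A_z(D)+\lambda V .$$
The Schur complement formula gives
$$\gamma(H-z)^{-1}\gamma^*=(B_z+\mu)^{-1},\qquad z\in\mathbb C_+ . \tag{1.2}$$
For real $E$, the operator
$$\Gamma_E:=-\operatorname{Im}B_E=b^2\operatorname{Im}w\big(E-\mathcal E(D)\big)\,\mathbf e\mathbf e^*\ge0$$
describes the radiation into the bulk. The core of the paper is the following statement.

**Theorem 1.5.** *There exists a countable set $\Lambda\subset\mathbb R$ such that, for $\lambda\notin\Lambda$ and almost every $E$, the smallest closed $B_E$-invariant subspace containing $\operatorname{Ran}\Gamma_E$ is almost surely $\operatorname{Ran}P_{O_E+\mathbb G}$.*

The idea is as follows. Consider the invariant subspace generated by the momenta in an open set $U$. As $\lambda\to0$, the golden rule shows that it approximately contains the momenta in $U+\mathfrak S$. We place a small set of open channels inside $U+\mathfrak S$, and prove that the total decay rate of the subspace does not depend on $\lambda$. The approximate inclusion thus becomes an exact one, at couplings of any size. Since it is exact, it can be iterated until the whole group generated by $\mathfrak S$ is reached. Theorem 1.1 then follows from two sum rules in the variable $\mu$.

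Several ingredients are classical. Integration over $\mu$ is a form of spectral averaging [BS]. The complex quasi-momenta used for Theorem 1.3 are due to Thomas [Tho]. For a pencil of matrices, the trace on an analytic family of invariant subspaces is affine, a type of argument familiar from [MT]. Our version of this fact for covariant operators relies on the subharmonicity of the Fuglede–Kadison determinant [FK, Bro] and on Kiselman's minimum principle [Kis].

**Remark 1.6.** The exceptional parameters are a limitation of our statements: Theorem 1.1 says nothing about a single prescribed pair $(\lambda,\mu)$. When $V$ has no period, we expect that only $\lambda=0$ has to be excluded, but we do not prove it.

## 2 Covariant operators and invariant subspaces

This section collects three facts on invariant subspaces. The two longer proofs are placed in the Appendix.

Let $\mathcal M$ be the von Neumann algebra of essentially bounded measurable families $X=(X_\omega)$ of operators in $\mathfrak h$ such that $X_{T_x\omega}(y,y')=X_\omega(y+x,y'+x)$. It contains $V$ and all bounded matrix multipliers. It carries the finite faithful normal trace
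$$\tau(X):=\mathbb E\operatorname{tr}X_\omega(0,0),\qquad\tau(1)=m .$$
A *covariant subspace* is the range of a projection $Q\in\mathcal M$, and its *dimension* is $\tau(Q)$. Two nested covariant subspaces of equal dimension coincide, and $\dim\ker X+\dim\overline{\operatorname{Ran}X}=m$ for $X\in\mathcal M$. For $B,Z\in\mathcal M$, we denote by $\mathcal K(B,Z)$ the closed span of the ranges of $B^nZ$, $n\ge0$. It is a covariant subspace.

Write the Koopman group in $L^2(\Omega)$ as $g\circ T_x=e^{ix\cdot\Theta}g$. Let $\varrho_*$ be a finite measure on $\mathbb T^d$ of maximal spectral type for $\Theta$. If $X$ is one of the $m^2$ entries of an element of $\mathcal M$, set
$$\widehat X(k):=\sum_yX_\omega(0,y)e^{ik\cdot y},\qquad\widehat X\in L^2\big(\mathbb T^d;L^2(\Omega)\big).$$
The map $X\mapsto\widehat X$ is injective, and for bounded Borel functions $F,G$ one has
$$\big(F(D)\,X\,G(D)\big)^{\wedge}(k)=F(k+\Theta)\,G(k)\,\widehat X(k). \tag{2.1}$$
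This is immediate for trigonometric polynomials, and extends by the monotone class theorem.

For the diagonal entries $V_n$ of $V$, one has $\widehat{V_n}(k)=v_n$. We write
$$\langle v_n,1_{d\theta}(\Theta)v_{n'}\rangle=C_{nn'}(\theta)\,d\varrho(\theta),\qquad C(\theta)\ge0,\quad\operatorname{tr}C(\theta)=1 .$$
Since $\int|1-e^{i\theta\cdot x}|^2d\varrho=\sum_n\|v_n-v_n\circ T_x\|^2$, the symmetric set $\mathfrak S$ generates a dense subgroup of $\mathbb G$.

**Lemma 2.1.** *Let $A(k)$ be a bounded measurable $m\times m$ matrix with simple eigenvalues for almost every $k$. Assume that $A(k)$ and $A(k+\theta)$ have no common eigenvalue for $dk\otimes\varrho_*$-almost every $(k,\theta)$ with $\theta\neq0$. Then the projection onto any $A(D)$-invariant covariant subspace is a multiplier.*

**Lemma 2.2.** *Let $B:\mathcal D\to\mathcal M$ be norm holomorphic on a domain $\mathcal D\subset\mathbb C$, and let $0\ne Z\in\mathcal M$. Let $Q(\xi)$ be the projection onto $\mathcal K(B(\xi),Z)$, and set $r(\xi):=\tau(Q(\xi))$ and $r^*:=\sup_{\mathcal D}r$.*

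*(a) One has $r(\xi)=r^*$ outside a countable subset of $\mathcal D$.*

*(b) If $\mathcal D=\mathbb C_+$ and $B$ extends continuously to $\mathbb R$, then $r\le r^*$ on $\mathbb R$, with equality almost everywhere.*

*(c) If $\mathcal D=\mathbb C$, there is a complex-valued harmonic function on $\mathbb C$ which equals $\tau(Q(\xi)B(\xi))$ whenever $r(\xi)=r^*$.*

The proof also shows that $\dim\mathcal K(B,Z)$ is lower semicontinuous in $B$. This settles the measurability questions in our uses of Fubini's theorem.

**Lemma 2.3.** *Let $B_j\to B$ and $Z_j\to Z$ in norm in $\mathcal M$. Let $Q_j$ project onto a $B_j$-invariant covariant subspace containing $\operatorname{Ran}Z_j$, and let $Q$ project onto $\mathcal K(B,Z)$. Then $\tau\big((1-Q_j)Q\big)\to0$.*

*Proof.* One has $(1-Q_j)B_j^nZ_j=0$ for all $n$. Hence any weak-$*$ limit point $X$ of $(1-Q_j)$ satisfies $XB^nZ=0$ for all $n$, and so $XQ=0$. ∎

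## 3 Analysis of the boundary operators

In this section we prove Theorem 1.5. In order to move the open channels on the torus, we introduce a further parameter $\zeta\in\mathbb R^d$. For a nonempty open set $U\subset\mathbb T^d$, define
$$B(z,\zeta,\lambda):=A_z(D-\zeta)+\lambda V,\qquad\mathcal K_U(z,\zeta,\lambda):=\mathcal K\big(B(z,\zeta,\lambda),P_U\mathbf e\mathbf e^*\big).$$
Let $Q_U(z,\zeta,\lambda)$ and $r_U(z,\zeta,\lambda)$ be the projection onto this subspace and its dimension. Conjugation by $e^{i\zeta\cdot x}$ preserves $\mathcal M$, $\tau$ and $V$. It shows that
$$r_U(z,\zeta,\lambda)=r_{U-\zeta}(z,0,\lambda). \tag{3.1}$$
The subspace appearing in Theorem 1.5 is $\mathcal K_{O_E}(E,0,\lambda)$.

If $U$ is $\mathbb G$-invariant, then $P_U$ commutes with $B(z,\zeta,\lambda)$. This operator is tridiagonal in the layer index, with nonzero constants off the diagonal. A descending induction on the layers therefore gives
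$$\mathcal K_U(z,\zeta,\lambda)=\operatorname{Ran}P_U\qquad\text{if }U+\mathbb G=U . \tag{3.2}$$

### 3.1 The weak coupling limit

Let $p_0=1,p_1,\dots$ be the orthonormal polynomials of $\Delta_a$, and set $\mathbf p:=(p_0,\dots,p_{m-1})^{\mathsf T}$. They satisfy $(y-J)\mathbf p(y)=b\,p_m(y)\mathbf e$. For $s_k:=E-\mathcal E(k)$ and $\nu\in\mathbb C$, it follows that
$$\big(\nu-A_E(k)\big)\,\mathbf p(\nu+s_k)=q_k(\nu)\,\mathbf e,\qquad q_k(\nu):=b\,p_m(\nu+s_k)+b^2w(s_k)\,p_{m-1}(\nu+s_k). \tag{3.3}$$
Each root $\nu$ of $q_k$ is thus an eigenvalue of $A_E(k)$, with eigenvector $\mathbf p(\nu+s_k)$. The next lemma, proved in the Appendix, excludes accidental coincidences.

**Lemma 3.1.** *Almost every $E\in\mathbb R$ has the following properties.*

*(i) For almost every $k$, the polynomial $q_k$ has $m$ distinct roots.*

*(ii) For $dk\otimes\varrho_*$-almost every $(k,\theta)$ with $\theta\ne0$, the polynomials $q_k$ and $q_{k+\theta}$ have no common root.*

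*(iii) For $dk\otimes\varrho$-almost every $(k,\theta)$ and each root $\nu$ of $q_{k+\theta}$, the vector with components $p_n(\nu+s_{k+\theta})\,p_n(\nu+s_k)$, $0\le n<m$, does not belong to $\ker C(\theta)$.*

We call such energies *good*. The following is our form of the golden rule.

**Proposition 3.2.** *Let $E$ be good. Then, for all $\zeta$ and $U$,*
$$\lim_{\lambda\to0,\ \lambda\neq0}\tau\Big(\big(1-Q_U(E,\zeta,\lambda)\big)P_{U+\mathfrak S}\Big)=0 .$$

*Proof.* Conjugating by $e^{i\zeta\cdot x}$, we may assume that $\zeta=0$. Write $A:=A_E(D)$ and $B:=A+\lambda V$, and expand
$$\mathbf p(\nu+s_k)=\sum_{j=0}^{m-1}\nu^j\mathbf p_j(k),\qquad q_k(\nu)=\sum_{j=0}^m\nu^jc_j(k).$$
By (3.3), one has $c_j\mathbf e=\mathbf p_{j-1}-A_E\mathbf p_j$, with $\mathbf p_{-1}=\mathbf p_m=0$. Hence
$$\sum_jB^j\,c_j(D)P_U\mathbf e\mathbf e^*=\sum_jB^j(B-A)\,\mathbf p_j(D)P_U\mathbf e^*=\lambda Z_\lambda,\qquad Z_\lambda:=\sum_jB^jV\,\mathbf p_j(D)P_U\mathbf e^* .$$
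So $\operatorname{Ran}Z_\lambda\subset\mathcal K_U(E,0,\lambda)$ for $\lambda\ne0$. By Lemma 2.3, it suffices to prove that the projection $Q$ onto $\mathcal K(A,Z_0)$ satisfies $Q\ge P_{U+\mathfrak S}$.

By (i), (ii) and Lemma 2.1, $Q$ is a multiplier. For almost every $k$, its fiber $\operatorname{Ran}Q(k)$ is invariant under $A_E(k)$, and is therefore spanned by eigenvectors. Suppose that $Q(k)\ne1$ on a set $\mathcal N\subset U+\mathfrak S$ of positive measure. The matrix $A_E(k)$ equals its transpose, so eigenvectors for distinct eigenvalues are orthogonal for the standard bilinear form. We can thus choose a measurable root $\nu(k)$ of $q_k$, for $k\in\mathcal N$, such that the row vector
$$\mathbf l(k):=1_{\mathcal N}(k)\,\mathbf p\big(\nu(k)+s_k\big)^{\mathsf T}$$
satisfies $\mathbf l(k)Q(k)=0$ and $\mathbf l(k)A_E(k)=\nu(k)\mathbf l(k)$.

It follows that
$$0=\mathbf l(D)Z_0\mathbf e=\sum_j(\nu^j\mathbf l)(D)\,V\,\mathbf p_j(D)P_U .$$
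We apply (2.1) and take the squared norm in $L^2(\mathbb T^d;L^2(\Omega))$. This gives
$$\iint1_U(k)\,1_{\mathcal N}(k+\theta)\,\langle\mathbf r,C(\theta)\mathbf r\rangle\,dk\,d\varrho(\theta)=0,$$
where $\mathbf r$ is the vector in (iii) for the root $\nu(k+\theta)$. By (iii), we obtain $\int_{\mathcal N}\varrho(k'-U)\,dk'=0$. But $\varrho(k'-U)>0$ for every $k'\in U+\mathfrak S$, a contradiction. ∎

### 3.2 From weak coupling to arbitrary coupling

We now show that Proposition 3.2 implies an exact inclusion for couplings of any size.

**Proposition 3.3.** *Let $E$ be good, and assume that $O_E+\zeta\subset U+\mathfrak S$. Then, for all real $\lambda$ outside a countable set,*
$$\operatorname{Ran}\big(P_{O_E+\zeta}\,\mathbf e\mathbf e^*\big)\subset\mathcal K_U(E,\zeta,\lambda).$$

*Proof.* Set $Q_\lambda:=Q_U(E,\zeta,\lambda)$ for $\lambda\in\mathbb C$, and $\Gamma:=-\operatorname{Im}A_E(D-\zeta)$. The operator $\Gamma\ge0$ has support projection $P_{O_E+\zeta}\mathbf e\mathbf e^*$, and $\Gamma\le b^2P_{U+\mathfrak S}$.

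By Lemma 2.2(a) and (c), there is a real harmonic function $h$ on $\mathbb C$ such that, outside a countable set,
$$h(\lambda)=\operatorname{Im}\tau\big(Q_\lambda B(E,\zeta,\lambda)\big)=-\tau(Q_\lambda\Gamma)+\operatorname{Im}(\lambda)\,\tau(Q_\lambda V).$$
Thus $|h(\lambda)|\le\mathrm{const}\,(1+|\operatorname{Im}\lambda|)$ on $\mathbb C$. By Liouville's theorem $h$ is affine, and this bound forces it to be constant on $\mathbb R$.

Consequently, $\tau((1-Q_\lambda)\Gamma)$ takes a single value for all real $\lambda$ outside a countable set. Letting $\lambda\to0$ and using Proposition 3.2, we find that this value is $0$. Hence $(1-Q_\lambda)\Gamma=0$. ∎

To iterate this result, we must be able to change $E$ and $\zeta$ from one step to the next. Set
$$r_U^*(\lambda):=\sup_{z\in\mathbb C_+,\ \zeta\in\mathbb R^d}r_U(z,\zeta,\lambda),\qquad r_U^*:=\sup_{\lambda\in\mathbb R}r_U^*(\lambda),$$
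and $\Lambda_U:=\{\lambda\in\mathbb R\mid r_U^*(\lambda)<r_U^*\}$.

**Lemma 3.4.** *The set $\Lambda_U$ is countable. For each real $\lambda$, one has $r_U(E,\zeta,\lambda)=r^*_U(\lambda)$ for almost every $(E,\zeta)\in\mathbb R^{1+d}$.*

*Proof.* Choose points $(z_j,\zeta^j,\lambda_j)$ along which $r_U$ tends to $r_U^*$. By Lemma 2.2(a), one has $r_U(z_j,\zeta^j,\lambda)\ge r_U(z_j,\zeta^j,\lambda_j)$ for all $j$, except for countably many $\lambda$. This proves the first claim.

Now fix $\lambda$, and choose points $(z_j,\zeta^j)$ along which $r_U$ tends to $r_U^*(\lambda)$. Since $z_j\in\mathbb C_+$, the operator $B(z_j,\zeta,\lambda)$ is holomorphic in each coordinate of $\zeta$ on a strip around $\mathbb R$. We apply Lemma 2.2(a) to these coordinates one after the other, and use Fubini's theorem. This gives $r_U(z_j,\zeta,\lambda)\ge r_U(z_j,\zeta^j,\lambda)$ for almost every $\zeta$. Hence $\sup_{z\in\mathbb C_+}r_U(z,\zeta,\lambda)=r_U^*(\lambda)$ for almost every $\zeta$, and Lemma 2.2(b) concludes the proof. ∎

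We call $(E,\zeta,\lambda)\in\mathbb R^{d+2}$ *generic for $U$* if $r_U(E,\zeta,\lambda)=r_U^*$. By Lemma 3.4, almost every point is generic for all the members of any given countable family of open sets.

**Proposition 3.5.** *For each nonempty open set $U$, one has $r_U^*=m\,|U+\mathbb G|$.*

*Proof.* (i) We first show that each $\zeta_0\in U+\mathfrak S$ has an open neighbourhood $W$ with $r^*_{U\cup W}=r^*_U$. As $E$ increases to $2d+2$, the sets $O_E$ shrink to $\{0\}$ while remaining neighbourhoods of $0$. Since $U+\mathfrak S$ is open, there exist an open neighbourhood $W$ of $\zeta_0$ and a nonempty open set of pairs $(E,\zeta)$ such that
$$W\subset O_E+\zeta\subset U+\mathfrak S .$$
By Proposition 3.3, one has $\mathcal K_U=\mathcal K_{U\cup W}$ for almost all of these pairs and almost all $\lambda$. Choosing such a point generic for both $U$ and $U\cup W$ gives the claim.

(ii) Next, let $U_1,U_2,\dots$ be open sets containing $U$, with $r^*_{U_j}=r^*_U$ for all $j$. Then $r^*_{\bigcup U_j}=r^*_U$. Indeed, take a point generic for $U$, for all the $U_j$, and for their union. At this point, the nested subspaces $\mathcal K_U\subset\mathcal K_{U_j}$ have equal dimension and so coincide. Therefore $\mathcal K_{\bigcup U_j}=\mathcal K_U$.

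(iii) Countably many of the sets $W$ of point (i) cover $U+\mathfrak S$. By (ii), the number $r_U^*$ does not change when $U$ is replaced by $U\cup(U+\mathfrak S)$. We repeat this operation and apply (ii) to the resulting sequence of sets. Their union is $U+\mathbb G$, because $U$ is open and $\mathfrak S$ is symmetric and generates a dense subgroup of $\mathbb G$. Thus $r_U^*=r^*_{U+\mathbb G}$, and (3.2) gives the result. ∎

*Proof of Theorem 1.5.* Let $\mathcal U$ be the family of nonempty finite unions of balls from a countable basis of $\mathbb T^d$, and set
$$\Lambda:=\bigcup_{U\in\mathcal U}\Lambda_U . \tag{3.4}$$
Take $\lambda\notin\Lambda$. By Lemma 3.4 and Proposition 3.5, almost every $E$ has the following property: for each $U\in\mathcal U$, one has $r_U(E,\zeta,\lambda)=m|U+\mathbb G|$ for almost every $\zeta$.

Fix such an $E\in I_0$; for $E\notin I_0$ there is nothing to prove. If $\overline U\subset O_E$, we can choose one of these $\zeta$ so small that $U-\zeta\subset O_E$. Then (3.1) gives
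$$r_{O_E}(E,0,\lambda)\ge r_{U-\zeta}(E,0,\lambda)=m|U+\mathbb G| .$$
Letting $U$ increase to $O_E$, we get $r_{O_E}(E,0,\lambda)\ge m|O_E+\mathbb G|$. Since $\mathcal K_{O_E}\subset\operatorname{Ran}P_{O_E+\mathbb G}$ by (3.2), the two subspaces coincide. ∎

### 3.3 Potentials with full diffraction spectrum

When $\mathfrak S=\mathbb T^d$, one step of the golden rule suffices. A large imaginary $\zeta$ can then play the role of a small coupling.

**Proposition 3.6.** *If $m=1$ and $\mathfrak S=\mathbb T^d$, then $\Lambda_U\subset\{0\}$ for every $U$.*

*Proof.* Fix $\lambda\ne0$. For $\eta>0$, set $z_\eta:=ide^{\eta+1}$, and let $\mathbf 1:=(1,\dots,1)$. Since $|\operatorname{Im}\mathcal E(k-\xi\mathbf 1)|<de^{|\operatorname{Im}\xi|}$, the family $\xi\mapsto B(z_\eta,\xi\mathbf 1,\lambda)$ is holomorphic on the strip $|\operatorname{Im}\xi|<\eta+1$. Lemma 2.2(a) then gives
$$r_U^*(\lambda)\ge r_U(z_\eta,i\eta\mathbf 1,\lambda).$$
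As $\eta\to\infty$, one has in norm
$$e^{-\eta}\big(B(z_\eta,i\eta\mathbf 1,\lambda)+z_\eta\big)\longrightarrow F(D),\qquad F(k):=\sum_je^{ik_j}.$$
Moreover, $\mathcal K_U(z_\eta,i\eta\mathbf 1,\lambda)$ contains $\operatorname{Ran}(VP_U)$, because multipliers preserve $\operatorname{Ran}P_U$ and $\lambda\neq0$. By Lemma 2.3, we obtain $r_U^*(\lambda)\ge\dim\mathcal K(F(D),VP_U)$.

For each $\theta\ne0$, the trigonometric polynomial $F(\cdot+\theta)-F$ vanishes only on a null set. By Lemma 2.1, the subspace $\mathcal K(F(D),VP_U)$ is thus equal to $\ker P_{\mathcal N}$ for some Borel set $\mathcal N$. Then $P_{\mathcal N}VP_U=0$, and (2.1) gives $\int_{\mathcal N}\varrho(k'-U)\,dk'=0$. Since $\varrho$ has full support, $\mathcal N$ is a null set. Hence $r_U^*(\lambda)=1$. ∎

## 4 Range of the wave operators

We now pass from the boundary operators to scattering theory. The existence of $W_\pm$ follows from Cook's method. Indeed, let $g\in\ell^2(\mathbb Z^d)$, and let $\phi\in\ell^2(\mathbb N)$ belong to $C_c^\infty((-2,2))$ in the spectral representation of $\Delta_a$. Then
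$$\|\chi e^{-itH_0}(g\otimes\phi)\|=\|g\|\,\|1_{\{n<m\}}e^{-it\Delta_a}\phi\|$$
is integrable in $t$, and such vectors are total in $\mathcal H$.

### 4.1 Two sum rules

For $z\in\overline{\mathbb C_+}$, one has $\operatorname{Im}B_z\le-\operatorname{Im}z$. So $(e^{-iuB_z})_{u\ge0}$ is a contraction semigroup, and
$$\frac{d}{du}\|e^{-iuB_z}f\|^2=-2\,\big\|(-\operatorname{Im}B_z)^{1/2}e^{-iuB_z}f\big\|^2. \tag{4.1}$$
For $z\in\mathbb C_+$ the semigroup decays exponentially, and
$$(B_z+\mu)^{-1}=i\int_0^\infty e^{-iu\mu}e^{-iuB_z}\,du. \tag{4.2}$$
For real $E$, we define $Y_E:=\text{s-}\lim_{u\to\infty}e^{iuB_E^*}e^{-iuB_E}$. The limit exists by monotonicity, and $0\le Y_E\le1$. The following identities hold for each $\lambda$ and each realisation of $V$.

**Proposition 4.1.** *For $f\in\mathfrak h$ and any Borel set $I\subset\mathbb R$, one has*
$$\int_{\mathbb R}\|1_I(H)\gamma^*f\|^2\,d\mu=\|f\|^2\int_IdE, \tag{4.3}$$
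$$\int_{\mathbb R}\|W_+^*\gamma^*f\|^2\,d\mu=\int_{I_0}\langle f,(1-Y_E)f\rangle\,dE. \tag{4.4}$$

*Proof.* For $z\in\mathbb C_+$, the relations (1.2), (4.1), (4.2) and Plancherel's theorem give
$$\int\operatorname{Im}\langle\gamma^*f,(H-z)^{-1}\gamma^*f\rangle\,d\mu=\int\big\|(-\operatorname{Im}B_z)^{1/2}(B_z+\mu)^{-1}f\big\|^2d\mu=\pi\|f\|^2 .$$
The averaged spectral measure thus has the same Poisson integral as $\|f\|^2dE$. This proves (4.3).

For (4.4), let $\iota$ be the restriction to the layers $n\ge m$, and let $H':=\Delta\otimes1+1\otimes\Delta_1$ act on these layers. The operator $\Delta_a$ is purely absolutely continuous and is a finite rank perturbation of $J\oplus\Delta_1$. The transversal wave operator $\text{s-}\lim_{t\to\infty}e^{it\Delta_a}\iota^*e^{-it\Delta_1}$ is therefore unitary [Kat, Thm. X.4.4]. By the chain rule,
$$W':=\text{s-}\lim_{t\to\infty}e^{itH}\iota^*e^{-itH'}$$
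exists, and $W'W'^*=W_+W_+^*$.

Let $\mathscr F$ be the isometry into $L^2(\mathbb R;\ell^2(\mathbb Z^d))$ which turns $H'$ into multiplication by $E$ and satisfies
$$\big(\mathscr F(g\otimes\delta_m)\big)(E)=\big(\pi^{-1}\operatorname{Im}w(E-\mathcal E(D))\big)^{1/2}g .$$
Set $\psi:=\gamma^*f$, and consider the Abel means
$$\psi_\varepsilon:=\varepsilon\int_0^\infty e^{-\varepsilon t}e^{itH'}\iota e^{-itH}\psi\,dt .$$
For each $\mu$, they are bounded by $\|f\|$ and converge weakly to $W'^*\psi$ as $\varepsilon\searrow0$.

One has $\iota\psi=0$ and $(\iota H-H'\iota)\varphi=b\,(\mathbf e^*\gamma\varphi)\otimes\delta_m$ for $\varphi\in\mathcal H$. An integration by parts, followed by (1.2) and (4.2), therefore yields
$$(\mathscr F\psi_\varepsilon)(E)=-\pi^{-1/2}\mathbf e^*\Gamma_E^{1/2}(B_{E+i\varepsilon}+\mu)^{-1}f=\int_0^\infty e^{-iu\mu}g_\varepsilon(u,E)\,du,$$
with
$$g_\varepsilon(u,E):=-i\pi^{-1/2}\mathbf e^*\Gamma_E^{1/2}e^{-iuB_{E+i\varepsilon}}f .$$
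The functions $g_\varepsilon$ are uniformly bounded, vanish for $E\notin I_0$, and converge pointwise to $g_0$. We can thus pass to the limit after testing against Schwartz functions of $\mu$. It follows that $\mu\mapsto\mathscr FW'^*\psi$ is the Fourier transform in $u$ of $1_{\{u>0\}}g_0$. By (4.1),
$$2\pi\int_0^\infty\|g_0(u,E)\|^2du=\langle f,(1-Y_E)f\rangle,$$
and (4.4) follows from Plancherel's theorem. ∎

The finiteness of the trace $\tau$ now allows us to control $Y_E$.

**Lemma 4.2.** *One has $Y_E\le1-Q_{O_E}(E,0,\lambda)$.*

*Proof.* The operator $Y_E$ belongs to $\mathcal M$ and satisfies $e^{iuB_E^*}Y_Ee^{-iuB_E}=Y_E$. Hence $B_E^*Y_E=Y_EB_E$. Taking the trace gives $\tau(Y_E\Gamma_E)=0$, and so $Y_E\Gamma_E=0$ by positivity. Then $Y_EB_E^n\Gamma_E=(B_E^*)^nY_E\Gamma_E=0$ for all $n$. Thus $Y_E$ vanishes on $\mathcal K_{O_E}(E,0,\lambda)$, and the claim follows from $0\le Y_E\le1$. ∎

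### 4.2 Proofs of the main results

*Proof of Theorem 1.1.* Let $\Lambda$ be given by (3.4), and take $\lambda\notin\Lambda$. We apply (4.3) to $f=P_X\delta_{(0,n)}$, with $X$ a $\mathbb G$-invariant Borel set and $n<m$. It shows that the joint spectral measure of $([D],H)$ in the state $\delta_{(0,n)}$, integrated over $\mu$, is the product of Haar measure and Lebesgue measure. Therefore
$$\int\tau(\gamma\Pi\gamma^*)\,d\mu=m\int_{I_0}|O_E+\mathbb G|\,dE. \tag{4.5}$$
On the other hand, (4.4), Lemma 4.2 and Theorem 1.5 give
$$\int\tau(\gamma W_+W_+^*\gamma^*)\,d\mu=\int_{I_0}\tau(1-Y_E)\,dE\ge m\int_{I_0}|O_E+\mathbb G|\,dE .$$
By (1.1), the difference $\Pi-W_+W_+^*$ is a projection. For almost every $\mu$, we thus have $\tau\big(\gamma(\Pi-W_+W_+^*)\gamma^*\big)=0$. Since $\tau$ is faithful, $(\Pi-W_+W_+^*)\gamma^*=0$ almost surely. This projection commutes with $H$, and $\operatorname{Ran}\gamma^*$ is cyclic for $H$, so it vanishes.

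Finally, complex conjugation exchanges $W_+$ and $W_-$. It leaves $\Pi$ invariant because $O_E+\mathbb G$ is symmetric. Hence $\operatorname{Ran}W_-=\operatorname{Ran}\Pi$ as well. ∎

*Proof of Corollary 1.2.* If $\mathcal P=\{0\}$, then $\mathbb G=\mathbb T^d$ and $\Pi=1_{I_0}(H)$, which gives (a).

Otherwise $\mathbb G$ is a proper closed subgroup of $\mathbb T^d$, so $|O_E+\mathbb G|\to|\mathbb G|=0$ as $E$ increases to $2d+2$. The identities (4.3) and (4.5) hold for every $\lambda$, and give
$$\int\tau\big(\gamma(1_{I_0}(H)-\Pi)\gamma^*\big)\,d\mu=m\int_{I_0}\big(1-|O_E+\mathbb G|\big)\,dE>0 .$$
For a set of $\mu$ of positive measure, the projection $1_{I_0}(H)-\Pi$ is thus nonzero with positive probability, and hence almost surely by ergodicity. By (1.1), its range consists of surface states. ∎

*Proof of Theorem 1.3.* Combine (3.4) with Proposition 3.6. ∎

## A Appendix

We give here the three proofs that were postponed.

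*Proof of Lemma 2.1.* Let $Q$ be the projection onto the invariant subspace $\mathcal K$, and let $\nu_1(k),\dots,\nu_m(k)$ be a measurable labelling of the eigenvalues of $A(k)$.

Assume first that $A(k)$ is diagonal, and write $A$ for the normal operator $A(D)$. Since $AQ=QAQ$, one has
$$\tau\big(QA(1-Q)A^*Q\big)=\tau(QAA^*)-\tau(QA^*A)=0 .$$
So $Q$ commutes with $A$. By (2.1), its entries satisfy
$$\big(\nu_i(k+\Theta)-\nu_j(k)\big)\widehat{Q_{ij}}(k)=0 .$$
By assumption, the spectral measure of $\widehat{Q_{ij}}(k)$ is then carried by $\{0\}$ for almost every $k$. By ergodicity, $\widehat{Q_{ij}}(k)$ does not depend on $\omega$. Thus $Q$ is a multiplier.

In general, write $A(k)R(k)=R(k)A_0(k)$, with $A_0$ diagonal and $R$ bounded, measurable and invertible almost everywhere. The covariant subspace $\mathcal K':=\ker\big((1-Q)R(D)\big)$ is invariant under $A_0(D)$, so it is defined by a multiplier. Since $R(D)$ has dense range,
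$$\dim\mathcal K'=m-\tau(1-Q)=\dim\mathcal K .$$
The closure of $R(D)\mathcal K'$ is also defined by a multiplier. It has the same dimension as $\mathcal K'$ and is contained in $\mathcal K$. It is therefore equal to $\mathcal K$. ∎

*Proof of Lemma 2.2.* Consider the holomorphic row operator $M(\xi):=\big(B(\xi)^nZ/n!\big)_{n\ge0}$, and set $G:=MM^*\in\mathcal M$. The support projection of $G(\xi)$ is $Q(\xi)$. Thus
$$r=\sup_{c>0}\tau\big(cG(1+cG)^{-1}\big)$$
is lower semicontinuous. For $c>0$ and $0<\kappa<r^*$, define
$$F_c:=\tau\log(1+cG),\qquad\Phi_\kappa:=\inf_{c>0}\,(F_c-\kappa\log c).$$
The spectral theorem shows that $\Phi_\kappa(\xi)$ is finite if $r(\xi)>\kappa$, and equals $-\infty$ if $r(\xi)<\kappa$.

We first check that $\Phi_\kappa$ is subharmonic. Let $L$ be any holomorphic row operator with entries in $\mathcal M$, and put $S:=1+LL^*$. Since $L^*S^{-1}L\le1$, one has
$$\partial\bar\partial\,\tau\log S=\tau\big(S^{-1}L'(1-L^*S^{-1}L)L'^*\big)\ge0 .$$
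Applying this to $e^{\eta}M(\xi)$ on complex lines, we see that
$$(\xi,\eta)\mapsto\tau\log\big(1+|e^\eta|^2G(\xi)\big)-2\kappa\operatorname{Re}\eta$$
is plurisubharmonic on $\mathcal D\times\mathbb C$. Kiselman's minimum principle [Kis] states that, if a plurisubharmonic function on $\mathcal D\times\mathbb C$ does not depend on $\operatorname{Im}\eta$, its infimum over $\eta$ is subharmonic or identically $-\infty$. The second alternative is excluded since $\kappa<r^*$.

(a) Suppose that $r(\xi_0)<\kappa$. Near $\xi_0$, one has $G(\xi)\le2G(\xi_0)+\mathrm{const}\,|\xi-\xi_0|^2$. Taking $c=|\xi-\xi_0|^{-2}$ and using the monotonicity of $\tau\log$, we obtain
$$\Phi_\kappa(\xi)\le2\big(\kappa-r(\xi_0)\big)\log|\xi-\xi_0|+\mathrm{const}.$$
So the Riesz measure of $\Phi_\kappa$ has an atom at $\xi_0$. There are only countably many such points, and it remains to let $\kappa$ run through the rationals in $(0,r^*)$.

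(b) The inequality $r\le r^*$ on $\mathbb R$ follows from lower semicontinuity. The function $\Phi_\kappa$ is upper semicontinuous on $\overline{\mathbb C_+}$. If it were $-\infty$ on a subset of $\mathbb R$ of positive measure, the Poisson inequality in a half-disc would force $\Phi_\kappa\equiv-\infty$. Hence $r\ge\kappa$ almost everywhere on $\mathbb R$, for each $\kappa<r^*$.

(c) Set $g(\xi):=\tau(Q(\xi)B(\xi))$. For $t>0$ and $\phi\in\mathbb R$, define $\widetilde F_c$ and $\widetilde\Phi_\kappa$ as above, with $M$ replaced by $\exp(te^{i\phi}B)M$. The function $\widetilde\Phi_\kappa$ is again subharmonic.

Fix $\xi$ with $r(\xi)=r^*$, and put $\beta:=\|B(\xi)\|$. The subspace $\operatorname{Ran}Q$ is $B$-invariant. In the algebra $Q\mathcal MQ$, we can thus set $X:=\exp(te^{i\phi}QBQ)$ and write
$$\widetilde F_c=\tau\log\Big(X\big((X^*X)^{-1}+cG\big)X^*\Big).$$
By [FK], the map $X\mapsto\tau\log|X|$ is additive on products of invertible elements, and $\tau\log|e^{X'}|=\operatorname{Re}\tau(X')$. Therefore
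$$\widetilde F_c=2t\operatorname{Re}(e^{i\phi}g)+\tau\log\big((X^*X)^{-1}+cG\big),$$
where the logarithm is again taken in $Q\mathcal MQ$. Since $e^{-2t\beta}\le(X^*X)^{-1}\le e^{2t\beta}$ in that algebra, it follows that
$$F_{ce^{2t\beta}}-2t\beta r^*\le\widetilde F_c-2t\operatorname{Re}(e^{i\phi}g)\le F_{ce^{-2t\beta}}+2t\beta r^* .$$
Subtracting $\kappa\log c$ and taking the infimum over $c$, we get
$$\big|\widetilde\Phi_\kappa-\Phi_\kappa-2t\operatorname{Re}(e^{i\phi}g)\big|\le2t\beta\,(r^*-\kappa). \tag{A.1}$$

Now take $\xi_0$ with $r(\xi_0)=r^*$, and write the sub-mean inequality for $\widetilde\Phi_\kappa$ on a disc centred at $\xi_0$. By (a), the bound (A.1) holds at $\xi_0$ and almost everywhere on the disc. The function $\Phi_\kappa$ is finite at $\xi_0$, locally integrable, and independent of $t$. We divide by $2t$, let $t\to\infty$, and then let $\kappa\to r^*$. This shows that $\operatorname{Re}(e^{i\phi}g(\xi_0))$ is at most the average of $\operatorname{Re}(e^{i\phi}g)$ over the disc. Since $\phi$ is arbitrary, $g(\xi_0)$ equals the average of $g$ over every disc centred at $\xi_0$.

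Consequently, the convolution of $g$ with a smooth radial mollifier coincides with $g$ wherever $r=r^*$. This convolution is continuous and equals $g$ almost everywhere. It thus has the mean value property at every point, and is harmonic. ∎

*Proof of Lemma 3.1.* By Fubini's theorem, it is enough to fix $(k,\theta)$ outside a null set and to check each property for almost every $E$.

(i), (ii) The discriminant of $q_k$ and the resultant of $q_k$ and $q_{k+\theta}$ are holomorphic functions of $E\in\mathbb C_+$, continuous up to $\mathbb R$. Such a function is nonzero almost everywhere on $\mathbb R$ unless it vanishes identically. Both are unchanged by the substitution $\nu\mapsto\nu-E$, and
$$q_k(\nu-E)\to b\,p_m\big(\nu-\mathcal E(k)\big)\qquad\text{as }E\to i\infty .$$
The roots of $p_m$ are simple, which proves (i). For $\theta\ne0$, the trigonometric polynomial $\mathcal E(k+\theta)-\mathcal E(k)$ is not constant. For almost every $k$, its value is thus not a difference of two roots of $p_m$. This proves (ii).

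(iii) Let $(\alpha_n)$ be a nonzero row of $C(\theta)$. Put $y:=\nu+s_{k+\theta}$ and $\eta:=\mathcal E(k+\theta)-\mathcal E(k)$, so that $\nu+s_k=y+\eta$. If the vector in (iii) belongs to $\ker C(\theta)$, then $y$ is a root of
$$\sum_n\alpha_n\,p_n(y)\,p_n(y+\eta).$$
This polynomial does not depend on $E$, and it is nonzero because its terms have distinct degrees. So $y$ belongs to a fixed finite set.

Since $\nu$ is a root of $q_{k+\theta}$, one also has $p_m(y)+b\,w(s_{k+\theta})\,p_{m-1}(y)=0$. The polynomials $p_m$ and $p_{m-1}$ have no common root, so this equation determines $w(s_{k+\theta})$. As $w$ is injective, only finitely many energies $E$ are possible. ∎
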